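\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Isomorphism Problem for Rational Submonoids of Free Monoids:
A Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choffrut, Harju and Karhum\"aki proved that isomorphism of
finitely generated submonoids of a free monoid is decidable.
We settle the problem for rational submonoids,
and locate the border of decidability
in terms of the growth of the generating sets.
The problem is decidable for regular generating sets
with a bounded number of words of each length.
It is undecidable at the next possible growth rate, which is linear.
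This holds over a binary alphabet,
even if each of the two generating sets is obtained
by adding one word to the same fixed language.
\end{abstract}

\section{Introduction}

Submonoids of free monoids are basic objects
in combinatorics on words and in the theory of codes,
see \cite{Lo83} and \cite{BePeRe10}.
Such a monoid need not be free,
and its structure is determined by the equalities
that hold between products of its generators.
It is called \emph{rational} if it is generated by a regular language.

The first algorithmic question about these monoids is freeness.
This is decidable, both for finitely generated and for rational submonoids
\cite{BePeRe10}.

The second question is isomorphism.
Choffrut, Harju and Karhum\"aki \cite{ChHaKa97} proved that it is decidable
whether two finitely generated submonoids are isomorphic.
Silva and Zakharov \cite{SiZa17} extended this to
finitely generated graded submonoids of virtually free groups.
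In these cases there are only finitely many bijections
between the minimal generating sets, and each of them can be tested.
For rational submonoids there are in general uncountably many.
To our knowledge, the decidability of the rational case
has been open since \cite{ChHaKa97}.
Related open problems are discussed in \cite{Ka00}.

Isomorphism is undecidable for automatic structures \cite{BlGr04},
and even $\Sigma^1_1$-complete \cite{KhNiRuSt07}.
These results do not transfer directly.
A relation between generators has to be a literal equality of words,
so it cannot be chosen freely,
and it tends to reveal the spelling of the generators to every isomorphism.

In this article we prove that
the isomorphism problem for rational submonoids is undecidable
(Theorem \ref{thm:undec}).
The generating sets in the proof have $O(n)$ words of length $n$.
We also prove that this cannot be improved:
the problem is decidable for regular generating sets
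with $O(1)$ words of length $n$ (Theorem \ref{thm:dec}).
Regular languages have no growth rates between these two.
The second result contains the finitely generated case.

The article is organized as follows.
Section \ref{sect:basic} collects definitions and standard facts.

In Section \ref{sect:long} we study generating sets of bounded growth.
We show that the long generators are of two kinds.
Those of the first kind satisfy a recurrence,
which forces all length functions to be linear on arithmetic progressions.
Those of the second kind form finite classes
that can be permuted by automorphisms.

In Section \ref{sect:isom} we deduce that
if two such monoids are isomorphic,
then some isomorphism is computed by a finite transducer,
and we obtain the decision procedure.

Section \ref{sect:machines} contains the undecidability proof,
which does not depend on Sections \ref{sect:long} and \ref{sect:isom}.
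As in \cite{BlGr04,KhNiRuSt07}, we use the configuration graph of a machine.
We encode two copies of it, which differ by a letter
that the relations never expose, and then twist one generator.
The twist is in the spirit of the construction of
Cai, F\"urer and Immerman \cite{CaFuIm92}.

\section{Basic Facts} \label{sect:basic}

Let $\Sigma$ be a finite alphabet, $\eps$ the empty word
and $|w|$ the length of a word $w$.
We regard $\Sigma^*$ as a submonoid of the free group on $\Sigma$.

Let $S$ be a submonoid of $\Sigma^*$.
An \emph{atom} of $S$ is a nonempty element
that is not a product of two nonempty elements of $S$.
The atoms generate $S$ and belong to every generating set.
If $S$ is rational, they form a regular language, which can be computed.
A \emph{factorization} of a word is a way of writing it as a product of atoms.
The boundaries between the factors are its \emph{cuts}.

An isomorphism maps atoms onto atoms.
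Conversely, a bijection $\phi$ between the sets of atoms of two monoids
extends to an isomorphism if and only if
\begin{equation} \label{eq:iso}
    x_1 \cdots x_k = y_1 \cdots y_l
    \quad \Longleftrightarrow \quad
    \phi(x_1) \cdots \phi(x_k) = \phi(y_1) \cdots \phi(y_l)
\end{equation}
for all atoms $x_i, y_j$.
A \emph{length function} on $S$ is a morphism from $S$ to $(\Z, +)$.

\begin{example}
Let the atoms be $c$, $ca$ and all words $a^i 0$ and $a^i 1$, where $i \geq 0$.
We have $(ca)(a^i e) = (c)(a^{i+1} e)$ for $e \in \{0,1\}$.
These equalities arrange the atoms $a^i e$ into two paths.
The exponent $i$ can be read from the position in a path,
but the letter $e$ cannot: exchanging the two paths gives an automorphism.
\end{example}

A \emph{rational relation} is a rational subset of $\Sigma^* \times \Sigma^*$.
Its domain, its range and its restriction to a product of regular languages
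are rational and can be computed \cite{Be79}.
It is decidable whether a rational relation is a partial function
\cite{Sc75,Be79}.
We call an isomorphism \emph{rational} if its graph is a rational relation.

\begin{lemma} \label{lem:search}
There is a procedure that, given rational submonoids $S$ and $S'$,
halts if and only if there is a rational isomorphism from $S$ to $S'$.
\end{lemma}

\begin{proof}
Enumerate the rational relations $T$,
and test whether $T^*$ and its inverse are functions
with domains $S$ and $S'$.
If they are, then $T^*$ is the graph of an isomorphism,
because it is a submonoid of $\Sigma^* \times \Sigma^*$.
Conversely, the graph $T$ of an isomorphism satisfies $T^* = T$.
\end{proof}

A language is \emph{slender} if its number of words of length $n$ is bounded.
The next lemma is well known, see \cite{PaSa95}.
By a cycle we mean a simple cycle.

\begin{lemma} \label{lem:cycles}
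The language of a trim deterministic automaton is slender
if and only if no path meets two different cycles.
If it is not slender, then for some $c > 0$
it has at least $cn$ words of length $n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
If no path meets two cycles,
then the language is a finite union of sets $uv^*w$.
Otherwise some accepting path meets two cycles, of lengths $c_1$ and $c_2$.
Add $i c_2$ rounds of the first one and $(m - i) c_1$ rounds of the second one,
where $0 \leq i \leq m$.
These $m + 1$ paths have the same length, which is $O(m)$.
They are distinct, because one of the cycles has an edge that the other lacks.
By determinism their labels are distinct.
\end{proof}

\section{Long Atoms} \label{sect:long}

In this section $S$ is a rational submonoid whose set $X$ of atoms is slender.
Fix a trim deterministic automaton for $X$
and a deterministic automaton for $S$, both with at most $q$ states.
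Let
\begin{equation*}
    P = (q^2)! \qquad \text{and} \qquad B = P + 2q .
\end{equation*}

The accepting path of an atom $x$ of length at least $q$
meets exactly one cycle,
and fewer than $q$ of its edges are outside this cycle.
The length $c(x)$ of the cycle is at most $q$.
Let $\sigma x$ be the atom obtained by adding $P / c(x)$ rounds of the cycle.
The map $\sigma$ is injective and increases lengths by $P$.
A set $\{\sigma^s x \mid s \geq 0\}$ is called a \emph{ray}.
It is of the form $uv^*w$ with $|v| = P$.
Every atom of length at least $q + P$ is in the image of $\sigma$,
so the atoms of length at least $q$ form finitely many disjoint maximal rays.

We will often use the following observation.
Let $z$ be a factor of $x$ at distance at least $q$ from both ends,
and let $c(x)$ divide $|z|$.
Then $z$ labels a closed path on the cycle.
Hence inserting further copies of $z$ of total length $sP$ gives $\sigma^s x$.
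If $|z| = sP$, then deleting $z$ gives $\sigma^{-s} x$.

We need three definitions.
\begin{itemize}
\item An atom $x$ is \emph{split} if $x = x_1 x_2$,
    where $|x_1|, |x_2| \geq B$,
    and $a x_1 \in S$ and $x_2 b \in S$ for some $a, b \in S$.
\item Atoms $x$ and $y$ are \emph{linked}, written $x \sim y$,
    if $a x b = a' y b'$ for some $a, b, a', b' \in S$,
    and the displayed occurrences of $x$ and $y$
    overlap in at least $B$ letters.
\item For atoms $x, y$ of length at least $q$, we write $x \approx y$
    if for every morphism $h$ from $S$ to a group
    there are group elements $\alpha, \beta$ such that
    \begin{equation*}
        h(\sigma^s x) = \alpha \, h(\sigma^s y) \, \beta
        \qquad \text{for all } s \geq 0 .
    \end{equation*}
\end{itemize}
The relation $\approx$ is an equivalence,
and $x \approx y$ implies $\sigma x \approx \sigma y$.
For a length function $h$, the condition says that
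$h(\sigma^s x) - h(\sigma^s y)$ does not depend on $s$.

\begin{lemma} \label{lem:pump}
If $x \sim y$, then $\sigma x \sim \sigma y$ and $x \approx y$.
If $x$ is split, then $\sigma x \approx x$.
\end{lemma}

\begin{proof}
Let $a x b = a' y b'$ as in the definition.
The overlap contains a factor of length $P$
at distance at least $q$ from the ends of both $x$ and $y$.
Repeating it gives
\begin{equation*}
    a (\sigma^s x) b = a' (\sigma^s y) b'
\end{equation*}
for all $s \geq 0$, and the first claim follows.

Let $x = x_1 x_2$ be split, with $a$ and $b$ as in the definition.
In $x_1$ we can choose $q + 1$ positions, spaced $c(x)$ letters apart,
that are at distance at least $q$ from the ends of $x$.
When the automaton for $S$ reads $a x_1$,
it is in the same state at two of them.
The length of the factor between these two
is a multiple of $c(x)$ and at most $q^2$, so it divides $P$.
By repeating this factor we get words $x_1^{(s)}$ of length $|x_1| + sP$
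such that $U_s = a x_1^{(s)} \in S$.
In the same way we get words $x_2^{(t)}$ of length $|x_2| + tP$
such that $V_t = x_2^{(t)} b \in S$.
Now $x_1^{(s)} x_2^{(t)} = \sigma^{s+t} x$, and so
\begin{equation*}
    a (\sigma^s x) b = U_s V_0
    \qquad \text{and} \qquad
    a (\sigma^{s+1} x) b = U_s V_1 .
\end{equation*}
For a morphism $h$ into a group this gives
\begin{equation*}
    h(\sigma^{s+1} x)
    = h(\sigma^s x) \cdot h(b) h(V_0)^{-1} h(V_1) h(b)^{-1} . \qedhere
\end{equation*}
\end{proof}

\begin{example}
If $X = c a^* \cup a^* d$, then all long atoms are split.
The equalities $(c a^{i+1})(a^j d) = (c a^i)(a^{j+1} d)$
force every length function to be linear in the exponent.

If $X$ consists of $c$, $d$ and the words
$x_i = c e a^i e$ and $y_i = e a^i e d$, where $i \geq 1$,
then no atom is split.
The equalities $x_i d = c y_i$ link $x_i$ to $y_i$ for large $i$,
and every permutation of the indices gives an automorphism.
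\end{example}

The next theorem says that these are the only two kinds of behavior.

\begin{theorem} \label{thm:decomp}
We can compute a number $k \geq 1$ and a partition $X = F \cup Y \cup Z$
with the following properties:
\begin{enumerate}
\item $F$ is finite.
\item $Y$ is a finite union of rays,
    and $\sigma^k x \approx x$ for all $x \in Y$.
\item There are finite sets $C_1, \dots, C_m$ such that
    $Z$ is the disjoint union of the sets $\sigma^s C_j$,
    where $1 \leq j \leq m$ and $s \geq 0$.
    Each of these sets is a connected component
    of the graph of the relation $\sim$.
    The atoms in $Z$ are not split and have length at least $5B$.
\end{enumerate}
\end{theorem}

We call the sets $\sigma^s C_j$ the \emph{classes} of \emph{type} $j$.

\begin{proof}
Let $x_R$ be the first atom of a maximal ray $R$.
We form a graph whose vertices are the maximal rays.
There is an edge of weight $d$ from $R$ to $R'$
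if $\sigma^s x_R \sim \sigma^{s+d} x_{R'}$ for some $s$.
By Lemma \ref{lem:pump}, the same then holds for all larger $s$.
The reverse edge has weight $-d$.
Call a component of this graph \emph{loose}
if its rays contain no split atoms
and all its closed walks have weight zero.

Consider a component that is not loose.
It contains a split atom or a closed walk of nonzero weight.
In both cases Lemma \ref{lem:pump} gives
an atom $y$ in the component and a number $k \geq 1$
such that $\sigma^k y \approx y$.
If $x$ is sufficiently far on any ray of the component,
then by following a walk we get $x \approx \sigma^s y$ for some $s \geq 0$.
Thus $\sigma^k x \approx x$.
This property is preserved if $k$ is replaced by a multiple,
so one $k$ serves all these components.
We let $Y$ consist of suitable tails of their rays.

In a loose component there are integers $o_R$ such that
every edge from $R$ to $R'$ has weight $o_{R'} - o_R$.
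Consider the set of the atoms $\sigma^{s + o_R} x_R$,
where $R$ runs through the component.
For large $s$ this set is connected under $\sim$,
and every atom linked to one of its elements belongs to it.
We let $C_j$ be this set for a sufficiently large $s$,
with one $j$ for each loose component.
The remaining atoms form the finite set $F$.

It remains to check effectivity. The languages
\begin{equation*}
    L_1 = \{z \mid az \in S \text{ for some } a \in S\}, \qquad
    L_2 = \{z \mid zb \in S \text{ for some } b \in S\}
\end{equation*}
are regular and can be computed.
The split atoms are those in
$(L_1 \cap \Sigma^B \Sigma^*)(L_2 \cap \Sigma^B \Sigma^*)$.
Further, $x \sim y$ if and only if
\begin{equation*}
    x = pzr, \quad y = p'zr', \quad |z| \geq B, \quad
    p, p' \in L_1, \quad r, r' \in L_2,
\end{equation*}
where one of $p, p'$ and one of $r, r'$ is empty.
So $\sim$ is a rational relation,
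and we can find the components and the rays that contain split atoms.

If neither $x$ nor $y$ is split,
then $p, p', r, r'$ are shorter than $B$.
For two given rays, these four words determine the weight of the edge,
and for each choice of them we can test whether the edge exists.
Hence we can find all edges of the components without split atoms.
Witnesses for the edges that are used above can be found by search,
and they determine $k$ and the required tails.
\end{proof}

Let $\chi_C$ be the characteristic function of a set $C$ of atoms.

\begin{lemma} \label{lem:perm}
For every class $C$, the function $\chi_C$ extends to a length function.
If $\pi_1, \dots, \pi_m$ are permutations of the nonnegative integers,
then $S$ has an automorphism that fixes the atoms in $F \cup Y$
and maps $\sigma^s x$ to $\sigma^{\pi_j(s)} x$
for all $x \in C_j$ and $s \geq 0$.
\end{lemma}

\begin{proof}
Take two factorizations of the same word,
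and an occurrence of an atom $x \in Z$ in the first one.
Because $x$ is not split,
a single factor $y$ of the second factorization covers all of $x$
except for fewer than $B$ letters at each end.
The overlap is longer than $|x| - 2B \geq 3B$.
So $x \sim y$, and $y$ is in the class of $x$.
By the same argument, a single factor of the first factorization
covers all of $y$ except for fewer than $B$ letters at each end,
and this factor must be our occurrence of $x$.
Thus the occurrences of atoms of $Z$ in the two factorizations are paired,
and paired atoms are in the same class.
This proves the first claim.

The map in the second claim replaces a pair $x, y$
by $\sigma^d x, \sigma^d y$ for some $d \in \Z$.
If $d \geq 0$, both replacements are achieved
by repeating one factor of length $P$ in the overlap.
If $d < 0$, the overlap is longer than
\begin{equation*}
    |x| - 2B = |\sigma^d x| + |d| P - 2B \geq |d| P + 2q ,
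\end{equation*}
so both are achieved by deleting one factor of length $|d| P$.
The overlaps of different pairs are disjoint.
Therefore the images of the two factorizations
are again factorizations of one word.
The same holds for the inverse map, and \eqref{eq:iso} follows.
\end{proof}

\begin{lemma} \label{lem:finsupp}
If a length function $h$ vanishes on all but finitely many atoms,
then it vanishes on $Y$ and is constant on every class.
\end{lemma}

\begin{proof}
If $x \approx y$, then $h(\sigma^s x) - h(\sigma^s y)$
is independent of $s$ and zero for large $s$.
Thus $h(x) = h(y)$.
This applies to any two atoms in the same class.
For $x \in Y$ it gives
$h(x) = h(\sigma^k x) = h(\sigma^{2k} x) = \dots = 0$.
\end{proof}

\section{Isomorphisms} \label{sect:isom}

In this section $S$ and $S'$ are rational submonoids
with slender sets of atoms $X$ and $X'$.
We apply Theorem \ref{thm:decomp} to both
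and mark the data of $S'$ with primes.
The symbol $\sigma$ is used in both monoids.

\begin{lemma} \label{lem:classes}
An isomorphism $\phi: S \to S'$ maps
all but finitely many classes of $S$ onto classes of $S'$.
\end{lemma}

\begin{proof}
Only finitely many classes have an image that meets $F'$.
Let $C$ be any other class.
By Lemma \ref{lem:perm},
$\chi_C \circ \phi^{-1}$ extends to a length function on $S'$.
By Lemma \ref{lem:finsupp}, $\phi(C)$ is a union of classes.
Let $D$ be one of them.
Then $\chi_D \circ \phi$ is constant on $C$ by the same two lemmas,
so $\phi(C) = D$.
\end{proof}

\begin{theorem} \label{thm:rational}
If $S$ and $S'$ are isomorphic,
then there is a rational isomorphism between them.
\end{theorem}

\begin{proof}
We find an isomorphism whose restriction to $X$
is a finite union of sets of the form
\begin{equation} \label{eq:rule}
    \{ (u v^n w, \ u' (v')^n w') \mid n \geq 0 \},
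\end{equation}
where $v$ and $v'$ may be empty.
The graph of the isomorphism is the star of this union, so it is rational.

Let $\phi$ be any isomorphism. We first adjust it on $Z$.
If $\phi(\sigma^s C_j) = \sigma^{s'} C'_{j'}$,
then the \emph{pattern} of the class $\sigma^s C_j$ consists of
$j$, $j'$ and the bijection $\sigma^{-s'} \phi \sigma^s: C_j \to C'_{j'}$.
There are finitely many patterns.
For each pattern $\theta$ that occurs infinitely often,
list its classes as $D_{\theta, 0}, D_{\theta, 1}, \dots$.
By Lemma \ref{lem:classes}, applied to $\phi$ and $\phi^{-1}$,
all but finitely many classes of $S$ are listed,
and all but finitely many classes of $S'$ are images of listed classes.

Let $\theta_0, \dots, \theta_{a-1}$ be the patterns
of the listed classes of type $j$,
and let $b$ be the number of unlisted classes of this type.
By Lemma \ref{lem:perm}, we can compose $\phi$ with an automorphism of $S$
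so that $D_{\theta_i, n}$ becomes $\sigma^{b + i + an} C_j$.
This is done for all types at once.
In the same way, we compose it with an automorphism of $S'$
so that for each $\theta$ the images of
$D_{\theta, 0}, D_{\theta, 1}, \dots$
form an arithmetic progression of classes.
The automorphisms act on classes by powers of $\sigma$,
so they do not change patterns.
The restriction of the new isomorphism $\phi$ to $Z$
is a finite union of sets \eqref{eq:rule}.

The set $Y$ is a finite union of progressions
$\{\sigma^{kt} x \mid t \geq 0\}$.
Fix one of them and let $y_t = \phi(\sigma^{kt} x)$.
Because $\sigma^k x \approx x$,
there are elements $\alpha, \beta$ of the free group such that
\begin{equation*}
    y_{t+1} = \alpha y_t \beta \qquad \text{for all } t \geq 0 .
\end{equation*}
The words $y_t$ are distinct, so $|y_t| = |y_0| + \lambda t$
for some $\lambda \geq 1$.

Let $r$ be the number of maximal rays of $X'$.
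Among any $r + 1$ consecutive words $y_t$ with $t$ large,
two are on the same ray.
So there are a ray $u v^* w$ and a number $d$ with $1 \leq d \leq r$
such that both $y_t$ and $y_{t+d}$ are in $u v^* w$
for at least two values of $t$.
Let
\begin{equation*}
    e = d \lambda / |v|, \qquad
    \gamma = u^{-1} \alpha^d u, \qquad
    \delta = w \beta^d w^{-1} .
\end{equation*}
Then $\gamma v^n \delta = v^{n+e}$ for two values $n_1 \ne n_2$ of $n$.
It follows that $\gamma$ commutes with $v^{n_1 - n_2}$,
and hence with $v$, because roots are unique in a free group.
Thus $\gamma v^n \delta = v^{n+e}$ for all $n$.
If $t$ is the value for which $y_t = u v^{n_1} w$, we get
\begin{equation*}
    y_{t + i + nd} = \alpha^i u v^{n_1 + ne} w \beta^i
    \qquad (0 \leq i < d, \ n \geq 0) .
\end{equation*}

For a fixed $i$, the elements $\alpha^i$ and $\beta^i$
can cancel only a bounded prefix and a bounded suffix of $u v^{n_1 + ne} w$.
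So there are $n_0$ and reduced words $u_i, w_i$ such that
the reduced form of the right-hand side is $u_i (v^e)^{n - n_0} w_i$
for all $n \geq n_0$.
The left-hand side is in $\Sigma^*$, so $u_i, w_i \in \Sigma^*$.
Therefore the restriction of $\phi$ to our progression
is a finite union of sets \eqref{eq:rule}.
The same is trivially true for the finite set $F$.
\end{proof}

\begin{theorem} \label{thm:dec}
Given slender regular languages $K$ and $K'$,
it is decidable whether the monoids $K^*$ and $(K')^*$ are isomorphic.
\end{theorem}

\begin{proof}
Let $S = K^*$ and $S' = (K')^*$.
Their sets of atoms $X \subseteq K$ and $X' \subseteq K'$ are slender.
If one of them is finite, there are only finitely many bijections,
and each can be tested as in Lemma \ref{lem:search}.
So assume that both are infinite.
By Theorem \ref{thm:rational} and Lemma \ref{lem:search},
it is enough to give a procedure that halts
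exactly when the monoids are not isomorphic.

Let $\phi: S \to S'$ be an isomorphism and let $x \in X$.
Suppose that $\phi(x) = \sigma^t y$,
where $y$ is the first atom of one of the rays that form $Y'$.
The length function $h(z) = |\phi^{-1}(z)|$ satisfies
\begin{equation*}
    h(\sigma^{s + k'} y) = h(\sigma^s y) + d
\end{equation*}
for some constant $d$ and all $s \geq 0$.
It is unbounded on the ray, so $d \geq 1$.
Thus $|x| = h(\sigma^t y) \geq 1 + \lfloor t / k' \rfloor$,
which means that $t < k' |x|$.

Let $f$ be a finite partial bijection from $X$ to $X'$,
and let $x$ be an atom outside its domain.
The \emph{candidates} for the image of $x$ are
\begin{enumerate}
\item the atoms in $F'$,
\item the atoms $\sigma^t y$ as above with $t < k' |x|$,
\item the atoms in the classes that meet the range of $f$,
\item for each type, the atoms in the first class of that type
    that does not meet the range of $f$.
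\end{enumerate}
This is a finite set that can be computed.
If $f$ extends to an isomorphism,
then it extends to one that maps $x$ to a candidate.
Indeed, if $\phi(x)$ is not a candidate,
then it is in a class that does not meet the range of $f$.
By Lemma \ref{lem:perm}, we can exchange this class
with the first such class of the same type.
Candidates for preimages are defined symmetrically.

Enumerate $X$ and $X'$, and build a tree of finite partial bijections,
with the empty map as the root.
At an odd level we add the first atom of $X$ that is outside the domain,
with any candidate as its image.
At an even level we add the first atom of $X'$ that is outside the range,
with any candidate as its preimage.
We keep a map at level $n$ only if it is injective and satisfies \eqref{eq:iso}
for all products of at most $n$ atoms of its domain.

The tree is finitely branching, and each level can be computed.
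If the monoids are isomorphic, then every level contains a map
that extends to an isomorphism.
Conversely, if all levels are nonempty,
then the tree has an infinite branch by K\"onig's lemma.
The union of this branch is a bijection from $X$ to $X'$
that satisfies \eqref{eq:iso}.
So the required procedure searches for an empty level.
\end{proof}

\section{Counter Machines} \label{sect:machines}

In this section we show that Theorem \ref{thm:dec} fails
for generating sets of linear growth.

A two-counter machine has two kinds of instructions.
The first kind increments a counter.
The second kind tests whether a counter is zero, decrements it if it is not,
and branches accordingly.
We use the theorem of Minsky \cite{Mi67} that there is such a machine
for which the set of numbers $m$, such that the machine halts
when started with the counter values $(m, 0)$, is $\Sigma^0_1$-complete.
We can assume that it empties both counters before halting.

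We represent this machine by a finite directed graph
on a set of states $\{1, \dots, M\}$.
Each edge $t$ carries a vector $\delta_t \in \{-1, 0, 1\}^2$.
A state may have a \emph{guard},
which requires one or both of the counters to be zero.
A \emph{configuration} is a triple $(p, m, n)$,
where $p$ is a state and $m, n \geq 0$ satisfy its guard.
If $t$ is an edge from $p$ to $p'$,
then there is a \emph{step} along $t$ from $(p, m, n)$ to $(p', m', n')$
whenever both are configurations and $(m', n') = (m, n) + \delta_t$.
We can assume the following:
\begin{enumerate}
\item[(a)] There is at most one step from each configuration.
\item[(b)] The initial state $p_0$ is incident to one edge $t_0$,
    which is outgoing and can be taken from every configuration of $p_0$.
    The final state $p_f$ is incident to one edge $t_f$, which is incoming,
    and its only configuration is $c_f = (p_f, 0, 0)$.
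\item[(c)] There are no loops,
    any two states are joined by at most one edge in total,
    and $p_0$ and $p_f$ are not joined.
\end{enumerate}
Indeed, a test is represented by two edges,
one that decrements the counter
and one that leads to a new state whose guard requires it to be zero.
This gives (a), and (b) is achieved by adding two new states.
To get (c), replace every edge by a path of length three.
The first edge of the path carries the original vector
and the other two carry zero vectors.
The two new states get the guard of the endpoint.

Let $N = 2^{M+2}$.
The differences $2^{p'} - 2^p$, for ordered pairs of distinct states,
are nonzero and pairwise distinct modulo $N$.
For an edge $t$ from $p$ to $p'$, let
\begin{equation*}
    (\mu_t, \nu_t) = N \delta_t + (2^{p'} - 2^p, \ 2^{p'} - 2^p) .
\end{equation*}
Then $0 < |\mu_t|, |\nu_t| < 2N$.

Our alphabet consists of $a$, $b$ and the \emph{markers}
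$0$, $1$, $\ell_t$ and $r_t$, where $t$ runs through the edges.
For each edge $t$ we define two \emph{left frames} and two \emph{right frames}
\begin{equation*}
    \lambda_t = \ell_t a^{2N + \mu_t}, \qquad
    \lambda'_t = \ell_t a^{2N}, \qquad
    \rho_t = b^{2N + \nu_t} r_t, \qquad
    \rho'_t = b^{2N} r_t .
\end{equation*}
For a configuration $c = (p, m, n)$ and $e \in \{0, 1\}$
we define a \emph{configuration word}
\begin{equation*}
    g(c, e) = a^{Nm + 2^p} \, e \, b^{Nn + 2^p} .
\end{equation*}
If there is a step from $c$ to $c'$ along $t$, then
\begin{equation} \label{eq:step}
    \lambda_t \, g(c, e) \, \rho_t = \lambda'_t \, g(c', e) \, \rho'_t .
\end{equation}

\begin{lemma} \label{lem:pres}
Let $S$ be generated by all frames and any set of configuration words.
These generators are the atoms of $S$.
Any two factorizations of the same word are obtained from each other
by applying equalities \eqref{eq:step}, in either direction,
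to disjoint triples of consecutive factors.
\end{lemma}

\begin{proof}
Every generator contains exactly one marker.
This proves the first claim.
It also shows that two factorizations of a word have the same number of factors,
and that corresponding factors contain the same occurrence of a marker.

The part of a generator after its marker is in $a^*$ for a left frame,
in $b^*$ for a configuration word, and empty for a right frame.
The part before the marker is empty for a left frame,
in $a^*$ for a configuration word, and in $b^*$ for a right frame.
So the cut between two consecutive markers is determined by the word,
except in two cases:
a left frame followed by a configuration word,
and a configuration word followed by a right frame.

Thus every cut at which the factorizations differ
is next to a configuration word that differs in the two factorizations.
Let this word be $g(c, e) = a^i e b^j$ in the first one
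and $g(c', e) = a^{i'} e b^{j'}$ in the second one.
If its left cut is the same in both, then $i' = i$.
Otherwise the preceding factor is $\lambda_t$ in one factorization
and $\lambda'_t$ in the other one for some edge $t$,
and $i' - i = \pm \mu_t$.
Similarly, $j' = j$ or $j' - j = \pm \nu_{t'}$ for some edge $t'$.

If $p$ and $p'$ are the states of $c$ and $c'$, then
\begin{equation*}
    i' - i \equiv j' - j \equiv 2^{p'} - 2^p \pmod N .
\end{equation*}
None of the numbers $\mu_t, \nu_{t'}$ is divisible by $N$.
At least one of the two cuts differs, so both do, and $p \ne p'$.
By the choice of $N$, the edge $t$ joins $p$ and $p'$,
and the sign in $\pm \mu_t$ is $+$ exactly when it goes from $p$ to $p'$.
The same holds for $t'$.
By (c), $t = t'$ and the signs agree.
Hence $(i', j') - (i, j) = \pm (\mu_t, \nu_t)$,
and the two triples of factors are the two sides
of an equality \eqref{eq:step}.
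Triples around different configuration words are disjoint.
\end{proof}

\begin{theorem} \label{thm:undec}
There is a regular language $X$ over a binary alphabet,
with $O(n)$ words of length $n$,
for which the following problem is undecidable:
Given words $x$ and $y$,
are the monoids $(X \cup \{x\})^*$ and $(X \cup \{y\})^*$ isomorphic?
More precisely, this problem is $\Pi^0_1$-hard.
\end{theorem}

\begin{proof}
An injective morphism that maps all letters to words of equal length
preserves regularity, linear growth and the isomorphism types of submonoids.
So we may work over the alphabet defined above.

Let $X$ consist of all frames, the word $g(c_f, 0)$,
and the words $g(c, 0)$ and $g(c, 1)$
for all configurations $c$ whose state is neither $p_0$ nor $p_f$.
The configuration words with a given state $p$ and a given marker $e$
form the set
\begin{equation*}
    (a^N)^* a^{2^p} e \, b^{2^p} (b^N)^* ,
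\end{equation*}
where a guard removes the corresponding starred factor.
Thus $X$ is regular and has $O(n)$ words of length $n$.

For an input $m$, let $c_m = (p_0, m, 0)$ and
\begin{equation*}
    S_0 = (X \cup \{g(c_m, 0)\})^*, \qquad
    S_1 = (X \cup \{g(c_m, 1)\})^* .
\end{equation*}
We prove that $S_0$ and $S_1$ are isomorphic
if and only if the machine does not halt on $m$.

Let $\Gamma$ be the graph whose vertices are $c_m$
and all configurations whose state is not $p_0$,
and whose edges are the steps.
Let $H$ be the component of $c_m$ in the underlying undirected graph.
By (a), any two vertices of $H$ lead to a common vertex
by directed paths, possibly empty.
There is no step from $c_f$,
so $c_f \in H$ if and only if the machine halts on $m$.

Assume that it does not halt.
Map $g(c, e)$ to $g(c, 1 - e)$ if $c \in H$, and fix all other atoms.
Because $c_m \in H$ and $c_f \notin H$,
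this is a bijection from the atoms of $S_0$ to those of $S_1$.
The two configurations in \eqref{eq:step} are in the same component,
so this bijection and its inverse
map equalities \eqref{eq:step} to equalities \eqref{eq:step}.
By Lemma \ref{lem:pres}, the bijection extends to an isomorphism.

Assume then that the machine halts.
We give a property that distinguishes $S_0$ from $S_1$.
A \emph{basic relation} of a monoid is an equality
$x_1 x_2 x_3 = y_1 y_2 y_3$ between products of atoms such that $x_1 \ne y_1$.
The order of the two sides is ignored.
It is \emph{rare} if no other basic relation
has the same pair $\{x_1, y_1\}$.
Form a graph on the atoms,
with an edge between $x_2$ and $y_2$ for each basic relation.
This graph and its rare edges are preserved by isomorphisms.

By Lemma \ref{lem:pres}, the basic relations of $S_0$ and $S_1$
are exactly the equalities \eqref{eq:step} between their atoms.
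If $t \notin \{t_0, t_f\}$,
then the relations with the frames $\lambda_t, \lambda'_t$ come in pairs,
one with $e = 0$ and one with $e = 1$, so none of them is rare.
For $t_0$ there is exactly one relation, given by the step from $c_m$.
For $t_f$ there is exactly one relation, given by the step to $c_f$.
So both graphs have exactly two rare edges.

In $S_0$, the halting computation gives a path
from $g(c_m, 0)$ to $g(c_f, 0)$,
so the two rare edges are in the same component.
In $S_1$, one of them is incident to $g(c_m, 1)$
and the other one to $g(c_f, 0)$.
The marker $e$ is constant on every component,
so they are in different components.
Therefore $S_0$ and $S_1$ are not isomorphic.
\end{proof}

Theorem \ref{thm:rational} also fails at linear growth.

\begin{corollary}
There are isomorphic monoids, generated by regular languages
with $O(n)$ words of length $n$,
between which there is no rational isomorphism.
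\end{corollary}

\begin{proof}
Otherwise, by Lemma \ref{lem:search} and the proof of Theorem \ref{thm:undec},
the inputs on which the machine does not halt
would form a recursively enumerable set.
\end{proof}

Removing the empty word does not affect isomorphism,
so Theorems \ref{thm:dec} and \ref{thm:undec}
hold for subsemigroups of free semigroups as well.
Theorem \ref{thm:undec} also shows that
isomorphism of rational submonoids is undecidable
in every finitely generated group
that contains a free monoid on two generators,
in particular in nonabelian free groups of finite rank.

Two questions remain open.
We have not determined whether the general problem is in $\Pi^0_1$
or has a higher degree of undecidability.
For slender generating sets our algorithm runs two searches in parallel,
and it gives no explicit bound on the running time.

\end{document}
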